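\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\GS}{\mathrm{GS}}

\begin{document}

\title{Local Computation of Stable Matchings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each of $n$ men lists $k$ women at random, and that the women's preferences are arbitrary. Hassidim, Mansour and Vardi gave a local computation mechanism for stable matching in this market. With high probability it answers a query in $O(\log n)$ time and space and leaves only an $O(1/k)$ fraction of the men unmatched.

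We give a short proof of their theorem that uses only union bounds. Our mechanism runs $k$ rounds of the Gale-Shapley algorithm with one change: a woman who is listed by too many men rejects nobody. The conclusion is also stronger, as every query takes constant time on every input.
\end{abstract}

\section{Introduction}

Consider a clearinghouse that places millions of applicants, one of whom asks where he has been placed. We would like to answer him after reading only a small part of the market, and the answers given to different applicants should fit together into one matching. An algorithm that does this is a \emph{local computation algorithm} (LCA). For stable matching, the main theorem of Hassidim, Mansour and Vardi \cite{HMV} provides such an algorithm when the applicants' lists are short and random, if a few applicants may be disqualified.

Their mechanism stops the Gale-Shapley algorithm after $2k^2$ rounds, where $k$ is the length of the lists, and its analysis has three parts. An induction on the radius shows that neighborhoods in the random market have size $O(\log n)$. A martingale argument, applied round by round, bounds the number of men lost because the lists are short. A count of rejections bounds the number lost because the algorithm stops early.

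Our proof removes the first and third parts and replaces the second.

\paragraph{No neighborhood estimate}
Call a woman \emph{popular} if more than $100k^3$ men list her. We let a popular woman hold every man who proposes to her, and disqualify these men at the end. A query then never has to look past a popular woman, so a plain recursion answers it in constant time. Which women are popular depends on the random lists, but there are always so few of them that we can take a union bound over all the possibilities.

\paragraph{No martingale}
If $s$ men are still free after $r$ further rounds, then some $s$ women have been missed by $sr$ random proposals. A union bound over these women shows that doubling the number of rounds halves the bound on the number of free men.

\paragraph{No separate truncation error}
We stop after exactly $k$ rounds and analyze that process directly. Until then, no man can run out of women to propose to.

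\subsection{Related Work}

\noindent{\em Local Computation Algorithms:}
LCAs were defined by Rubinfeld et al.\ \cite{RTVX}. Reingold and Vardi \cite[Section 3]{RV} gave a more concise and more general treatment of neighborhood growth, based on stochastic dominance and the Chernoff bound. It can serve for the first part of the proof in \cite{HMV}, and leaves the other two parts as they are. Simulating a constant number of distributed rounds around a queried vertex, and setting aside vertices of unusually high degree, are both ideas of Parnas and Ron \cite{PR}. What we add is a way of setting such vertices aside that respects stability, and an analysis that tolerates it.

\smallskip
\noindent{\em Additional Related Work:}
Earlier work on stable matching is discussed at the start of Section~\ref{sec:stable}.

\subsection{Paper Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:stable} states the theorem, describes the mechanism and gives the whole proof. Section~\ref{sec:open} contains two open questions.

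\section{Our Model and Preliminaries}
\label{sec:model}

\subsection{Local Computation Mechanisms}

We follow \cite{HMV}. A \emph{$(t(n),s(n),\delta(n))$-LCA} answers queries about a solution to an input of size $n$. Its answers must always agree with a single feasible solution, and each query must be answered within time $t(n)$ and space $s(n)$, except with probability $\delta(n)$. A mechanism without payments is \emph{$(t(n),s(n),\delta(n))$-local} if such an LCA computes its allocation. Truthfulness is not part of this definition or of the theorem, and we make no claim about it.

Time and space are measured on a RAM with words of $O(\log n)$ bits, and $k$ is a constant. The \emph{suitors} of a woman are the men who list her. As in \cite{HMV}, the market is given by adjacency lists. In one step we can read the $i$th woman on a man's list, read the $i$th suitor of a woman (or learn that she has fewer than $i$), or learn which of two suitors she prefers.

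\subsection{Counting Subsets}

We use two standard estimates, valid for integers $1\le r\le n$ and for $0<\alpha\le 1$:
\begin{equation}
\label{eq:binom}
\binom nr\le\Big(\frac{en}{r}\Big)^{r},
\qquad\qquad
\sum_{j\le \alpha n}\binom nj\le \alpha^{-\alpha n}(1+\alpha)^n\le\Big(\frac e\alpha\Big)^{\alpha n}.
\end{equation}

\section{Stable Matching}
\label{sec:stable}

A \emph{stable matching problem} $A=(M,W,P)$ consists of a set $M$ of men, a set $W$ of women, and their preferences $P$. Each woman ranks all the men, and prefers any of them to being unmatched. Each man ranks the women on his list, and accepts no others. A man and a woman \emph{block} a matching if each prefers the other to his or her present situation.

\paragraph{Related work}
The proposal algorithm is due to Gale and Shapley \cite{GS}, and the model with short random lists to Immorlica and Mahdian \cite{IM}. We reveal list entries only when they are used, which is the principle of deferred decisions \cite{Knuth}. Flor\'een et al.\ \cite{FKPS} showed that a constant number of rounds leaves few blocking pairs when the lists on \emph{both} sides are bounded. Ostrovsky and Rosenbaum \cite{OR} and Chang and Chatterjee \cite{CC} gave distributed algorithms for unbounded degrees, the latter using a degree-based rule that freezes certain couples. These two papers bound communication rounds and blocking pairs, rather than query time and unmatched men. The closest work is \cite{HMV}. We take from it the notion of disqualification, and the insight that $O(n/t)$ men are free after $t\le k$ rounds (Claim 3.9 there). We use none of its lemmas.

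\begin{definition}
A problem with $|M|=|W|=n\ge k$ is \emph{$k$-uniform} if the women's rankings are fixed arbitrarily, and each man then draws, independently and uniformly, an ordered list of $k$ distinct women.

A \emph{feasible solution} is a matching together with a set of unmatched men, called \emph{disqualified}, such that every blocking pair contains a disqualified man.
\end{definition}

Thus the matching is stable once the disqualified men are deleted. Disqualified men always count as unmatched.

\begin{theorem}
\label{thm:main}
There is a deterministic $(O(1),O(1),0)$-local computation mechanism for $k$-uniform stable matching problems that leaves at most $4n/k$ men unmatched, with probability at least $1-(k+1)e^{-n/(10k)}$ over the men's lists.
\end{theorem}

This contains the main theorem of \cite{HMV} (Theorem 3.2 there), which asserts an $(O(\log n),O(\log n),1/n)$-local mechanism with an $O(1/k)$ fraction of unmatched men. It also gives the explicit form of that guarantee (Lemma 3.7 there): at most $4n/k$ unmatched men with probability $1-1/n^2$, for large $n$.

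We first define a global algorithm, \textsc{CappedGS}, and then implement it locally.

\subsection{\textsc{CappedGS}}

For any set $H\subseteq W$, define a process $\GS(H)$ as follows. All men start out \emph{free}. In each of the rounds $1,\dots,k$:
\begin{enumerate}
\item Every free man proposes to the first woman on his list to whom he has not yet proposed.
\item A woman in $H$ \emph{holds} every man who has proposed to her. A woman outside $H$ holds her favorite among all the men who have proposed to her so far, and rejects the others. A man who is not held is free.
\end{enumerate}
A man proposes at most once per round, so the first step is always possible.

Let $D=100k^3$. A woman is \emph{popular} if she has more than $D$ suitors, and $H^*$ denotes the set of popular women. The lists have $kn$ entries in total, so on every input
\begin{equation}
\label{eq:few}
|H^*|\le \frac{kn}{D}=\alpha n,\qquad\text{where }\alpha=\frac1{100k^2}.
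\end{equation}
Algorithm \textsc{CappedGS} runs $\GS(H^*)$ and matches each woman outside $H^*$ to the man she holds, if any. It disqualifies every unmatched man, except those who were rejected by all $k$ women on their list.

\begin{obs}
\label{obs:stable}
The output of \textsc{CappedGS} is a feasible solution.
\end{obs}

\begin{proof}
Suppose that $m$ is not disqualified and prefers $w$ to his outcome. Then $w$ rejected him. Hence $w\notin H^*$, and she is matched to a man whom she prefers to $m$.
\end{proof}

\subsection{An LCA implementation of \textsc{CappedGS}}

\begin{lemma}
\label{lem:run}
On every input, the outcome of any man or woman in \textsc{CappedGS} can be computed in time $O(D^k)$ using $O(k)$ words of memory.
\end{lemma}

\begin{proof}
Let $w_t(m)$ be the last woman to whom $m$ proposes in rounds $1,\dots,t$. Then $w_1(m)$ is his first choice. By the rules of the process, $m$ is free after round $t$ exactly when
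\begin{center}
$w=w_t(m)$ is not popular, and she prefers to $m$ some suitor $m'$ with $w_t(m')=w$.
\end{center}
For $t<k$, the woman $w_{t+1}(m)$ is the next one on his list if he is free, and is $w_t(m)$ otherwise.

Popularity is tested by asking for the $(D+1)$st suitor. The displayed condition therefore takes $O(D)$ steps and at most $D$ recursive evaluations of $w_t$, one for $m$ and one for each other suitor of a non-popular $w$. For $t=k$ it determines the outcome of $m$. The recursion has depth $k$, branching at most $D$, and $O(1)$ words per level.

A queried woman $w$ is unmatched if she is popular. Otherwise she is matched to her favorite suitor $m$ with $w_k(m)=w$, if there is one, and this again takes at most $D$ evaluations of $w_k$.
\end{proof}

\begin{lemma}
\label{lem:size}
In the $k$-uniform setting, \textsc{CappedGS} leaves more than $4n/k$ men unmatched with probability at most $(k+1)e^{-n/(10k)}$.
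\end{lemma}

Theorem~\ref{thm:main} follows from Observation~\ref{obs:stable} and Lemmas~\ref{lem:run} and~\ref{lem:size}. It remains to prove Lemma~\ref{lem:size}.

\subsection{Bounding the number of unmatched men}

An unmatched man is either free after round $k$ or held by a popular woman. We bound both kinds for a \emph{fixed} set $H$, chosen before the lists are drawn, and then take a union bound over $H$.

\subsubsection{Men who remain free}

\begin{claim}
\label{clm:free}
For any fixed $H\subseteq W$, the probability that $\GS(H)$ ends with more than $3n/k$ free men is at most $k\,e^{-0.16n/k}$.
\end{claim}

\begin{proof}
Let $u_t$ be the number of free men after round $t$, and let $N_t$ be the set of women who have received no proposal by then. The number of men a woman holds never drops, and it becomes positive with her first proposal. Hence
\begin{equation}
\label{eq:drop}
|N_h\setminus N_t|\le u_h-u_t\qquad (0\le h\le t\le k).
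\end{equation}
In particular $u_t$ is non-increasing. Since $u_0=n$ and $N_0=W$, we also get $|N_t|\ge u_t$.

If $u_k>3n/k$, there is a first $t\ge1$ with $u_t>3n/t$, and $t\geq4$ because $u_t\le n$. So for some $4\le t\le k$, writing $h=\lfloor t/2\rfloor$ and $s=3n/t$, we have
\[
u_h\le 3n/h\qquad\text{and}\qquad u_t>s .
\]
We bound the probability of this event for a fixed $t$. Condition on the first $h$ rounds, assume $u_h\le 3n/h$, and fix a set $U\subseteq N_h$ of $u_h$ women. If $u_t>s$, then each of the rounds $h+1,\dots,t$ has more than $s$ proposals. Moreover, by \eqref{eq:drop}, all these proposals miss some set $S\subseteq U$ of more than $s$ women.

Fix $S\subseteq U$ with $|S|>s$, and reveal the proposals one at a time. Given the past, each proposal is uniform among the women whom the proposer has not yet tried. As long as $S$ has been missed, these include all of $S$, so the proposal misses $S$ with probability at most $1-s/n$. The probability that at least $s(t-h)$ proposals are made in these rounds and all miss $S$ is therefore at most
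\[
(1-s/n)^{s(t-h)}\le e^{-9n(t-h)/t^2}\le e^{-2.16\,n/h},
\]
where we used $h(t-h)=\lfloor t^2/4\rfloor\ge 0.24\,t^2$ for $t\ge4$. There are at most $2^{3n/h}\le e^{2.08\,n/h}$ choices of $S$. So the event has probability at most $e^{-0.08n/h}\le e^{-0.16n/k}$, and summing over $t$ proves the claim.
\end{proof}

\subsubsection{Men held by popular women}

\begin{claim}
\label{clm:held}
For any fixed $H\subseteq W$ with $|H|\le\alpha n$, the probability that at least $n/k$ men list a woman of $H$ is at most $e^{-n/k}$.
\end{claim}

\begin{proof}
Each man does so independently, with probability at most $k\alpha=1/(100k)$. Let $r=\lceil n/k\rceil$. By \eqref{eq:binom}, the probability that some $r$ men all do so is at most $\binom nr(100k)^{-r}\le(e/100)^r\le e^{-n/k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
By \eqref{eq:binom}, the number of sets $H\subseteq W$ with $|H|\le\alpha n$ is at most
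\[
(e/\alpha)^{\alpha n}=\exp\Big(\frac{\ln(100ek^2)}{100k^2}\,n\Big)\le e^{0.06n/k},
\]
since $\ln(100ek^2)\le 6+2(k-1)\le 6k$. The probability that the event of Claim~\ref{clm:free} or of Claim~\ref{clm:held} occurs for at least one of these sets is thus at most
\[
e^{0.06n/k}\big(k\,e^{-0.16n/k}+e^{-n/k}\big)\le(k+1)\,e^{-n/(10k)}.
\]
Suppose that neither event occurs for any of them. By \eqref{eq:few}, $H^*$ is one of these sets, whatever the lists are. So $\GS(H^*)$ ends with at most $3n/k$ free men and fewer than $n/k$ men held by women of $H^*$. All other men are matched.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The theorem does not require it, but one can arrange that at most $2\eps n$ of the unmatched men are disqualified, for any $0<\eps\le1$. Take $D\ge\max\{100k^3,\,8^{1/\eps}k^2\}$ and run $\ell=\lceil k/\eps\rceil$ rounds, with free men staying idle once their lists are exhausted. The output is still feasible, queries take time $O(D^\ell)$, and Lemma~\ref{lem:size} still holds because extra rounds never shrink the matching.

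A disqualified man is now either rejected in round $\ell$ or held by a popular woman. For the first kind we repeat the count of \cite[Claim 3.11]{HMV}. Each round has no more rejections than proposals, and hence no more rejections than the round before. There are at most $kn$ rejections in all, so round $\ell$ has at most $\eps n$. For the second kind, take a union bound over sets of at most $kn/D$ women and sets of at least $\eps n$ men. It shows that at least $\eps n$ men list a popular woman with probability at most $4^n(k^2/D)^{\eps n}\le2^{-n}$.
\end{remark}

\section{Open questions}
\label{sec:open}

\paragraph{Open question 1}
A query to our mechanism takes time $k^{O(k)}$. Can an $O(1/k)$ fraction of unmatched men be achieved with query time polynomial in $k$?

\paragraph{Open question 2}
The Gale-Shapley algorithm is strategy-proof for the men when it is run to completion. Is there a mechanism with the guarantees of Theorem~\ref{thm:main} that keeps this property?

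\end{document}
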